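# Recurrence and transience of Rademacher walks by changing signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Volkov proved that the walk $\sum\pm a_n$ with independent fair signs returns infinitely often to every neighbourhood of $0$ when $a_n=c\ln n$. They also proved that it is recurrent when $a_n=\lceil\log_\gamma n\rceil$ and transient when $a_n=\lfloor n^\beta\rfloor$. We give short proofs of these theorems at full strength. Both recurrence theorems follow from one argument that exchanges two signs. Transience follows from flipping one sign.

## 1. Results and background

Let $X_1,X_2,\dots$ be independent and uniform on $\{-1,1\}$. For deterministic steps $a_n\ge0$, put
$$S_n=a_1X_1+\dots+a_nX_n .$$

**Theorem.**

**(A)** Let $a_n=c\ln n$ with $c>0$. Almost surely, $(S_n)$ visits every nonempty open interval infinitely often.

**(B)** Let $(a_n)$ be a non-decreasing unbounded sequence of non-negative integers, and let $N_k=\#\{n:a_n\le k\}$. If $\liminf_k N_k/N_{k-1}>1$, then almost surely $(S_n)$ visits every integer infinitely often.

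**(C)** Let $a_n=\lfloor n^\beta\rfloor$ with $\beta>0$, or let the $a_n$ be distinct positive integers. Then $|S_n|\to\infty$ almost surely.

This contains the classification of Bhattacharya and Volkov [1], whose arXiv numbering we use. Part (A) contains their main result, Theorem 6: for every $C>0$, almost surely $|S_n|\le C$ infinitely often. Part (C) is their Theorems 4 and 7.

Part (B) contains their Theorem 5. There each integer $k\ge1$ occurs $L_k=N_k-N_{k-1}\ge1$ times. One of the three hypotheses is that, for some $r>0$ and $k_0$,
$$L_k\ge 2r(L_{k'+1}+\dots+L_{k-1})\qquad\text{whenever } k,k'\ge k_0 \text{ and } k-k'\ge \frac{k}{\ln k}-2 .$$
Taking $k'=k_0$ gives $\liminf N_k/N_{k-1}\ge1+2r$.

For $\gamma>1$, part (B) applies to $a_n=\lceil\log_\gamma n\rceil$, where $N_k=\lfloor\gamma^k\rfloor$. It also applies to $a_n=\lfloor(\log_\gamma n)^\alpha\rfloor$ with $0<\alpha\le1$, where $N_k\sim\gamma^{(k+1)^{1/\alpha}}$.

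### Previous proofs

The only earlier proofs of the two recurrence theorems that I know are the separate arguments in [1]. Each splits the walk into four pieces along scales $k_m\approx m\ln m$. Each uses pointwise binomial lower bounds, Hoeffding's inequality, the reflection principle and a modified conditional Borel–Cantelli lemma. The proof for $c\ln n$ also needs a comparison with simple random walk, a lattice approximation of the steps and a ladder of hitting times. These walks are also treated in [4, Chapter 8], which I have not consulted.

For transience, [1] quotes the Sárközy–Szemerédi theorem [8] when $\beta\ge1$. When $\beta<1$ it estimates a Fourier integral over four ranges of frequencies.

Bhattacharya, Crane and Johnston [2] later proved transience whenever $a_n=n^{\beta+o(1)}$ with $\beta>1/2$. They also gave a transience criterion for non-decreasing integer steps. Their tools include multiscale anti-concentration and a Littlewood–Offord inequality modulo $m$. They further showed that a walk with unbounded steps and $a_n-a_{n-1}\to0$ is either transient or has dense range. With [1], this already gives the density in (A).

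Volkov [3] recently gave an easy proof of transience for smooth steps such as $n^\beta$ with $\beta>1/2$, using a quoted local limit theorem. That proof does not address $\beta\le1/2$ or recurrence.

### What is new

The contribution is the proofs.

For recurrence, we never estimate directly the probability of hitting a small target. At the $k$-th time scale, the walk crosses $0$ with probability bounded below. When it does, it hits one of $O(k)$ translates of the target. Exchanging two signs shows that all these translates are almost equally likely to be hit. So the target itself is hit with probability at least of order $1/k$, and the harmonic series diverges. The same argument proves (A) and (B), and it gives probability one without a zero–one law.

For transience, a three-line counting argument replaces the Fourier analysis and works for every $\beta>0$.

We use no result from [1–4]. Besides Chebyshev's inequality, Cauchy–Schwarz and the first Borel–Cantelli lemma, we need three textbook facts.

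* **Central limit theorem.** Finite sums $\sum_i b_{k,i}X_i$ with $\sum_i b_{k,i}^2=1$ and $\max_i|b_{k,i}|\to0$ converge in law to a standard normal variable.
* **Doob's inequality.** Simple random walk $W$ satisfies $\mathbb E\max_{j\le L}|W_j|\le2\sqrt L$.
* **Binomial bound.** For $m\ge1$ and all $r$, we have $\binom mr2^{-m}\le m^{-1/2}$.

Recurrence uses only the first of these, and transience only the other two.

## 2. Recurrence

Call a pair of indices $(i,j)$ a *$\delta$-pair* if $a_j-a_i=\delta$.

**Lemma 1.** Let $\delta>0$ and $T=\sum_{i\in I}a_iX_i$, where the finite set $I$ contains $m\ge1$ disjoint $\delta$-pairs. Then for every $B\subseteq\mathbb R$,
$$|\mathbb P(T+2\delta\in B)-\mathbb P(T\in B)|\le \frac4{\sqrt m}.$$

*Proof.* Let $(i,j)$ be one of the $m$ pairs. Exchanging $X_i$ and $X_j$ preserves the law of the signs, and it raises $T$ by $2\delta$ when $X_i>X_j$. Hence
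$$\mathbb P(T+2\delta\in B,\ X_i>X_j)=\mathbb P(T\in B,\ X_i<X_j).$$
Let $U$ be $4/m$ times the number of our pairs with $X_i>X_j$. Define $V$ in the same way with $X_i<X_j$. Summing over the pairs gives
$$\mathbb E\big[U\,\mathbf 1_{\{T+2\delta\in B\}}\big]=\mathbb E\big[V\,\mathbf 1_{\{T\in B\}}\big].$$
Since the pairs are disjoint, $U$ and $V$ each have mean $1$ and variance $3/m$. The difference in the lemma is therefore at most $\mathbb E|U-1|+\mathbb E|V-1|\le2\sqrt{3/m}$. ∎

In the next proposition, the steps in $(r_k,s_k]$ serve to shift the walk, and those in $(s_k,t_k]$ carry it across $0$.

**Proposition 2.** Let $(a_n)$ be non-decreasing, let $J\subseteq\mathbb R$, and let $\delta,\eta,M>0$. Suppose that, for all large $k$, there are positive integers $r_k<s_k<t_k\le r_{k+1}$ with the following properties.

1. The interval $(r_k,s_k]$ contains $k^6$ disjoint $\delta$-pairs.
2. $t_k\ge(1+\eta)s_k$ and $a_{t_k}\le Mk$.
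3. Whenever $S_{s_k}S_{t_k}\le0$, we have $S_n\in J+2\delta\ell$ for some $n\in[s_k,t_k]$ and some integer $\ell$ with $|\ell|\le Mk$.

Then almost surely $S_n\in J$ for infinitely many $n$.

*Proof.* Fix $N$ and let $\tau=\inf\{n\ge N:S_n\in J\}$. It suffices to show that $p=\mathbb P(\tau=\infty)$ is zero, so suppose that $p>0$. Throughout, $k$ is large, and in particular $r_k\ge N$. For $\ell\in\mathbb Z$ put
$$h_k(\ell)=\mathbb P\big(\tau>r_k,\ \text{and } S_n\in J+2\delta\ell\text{ for some }n\in[s_k,t_k]\big).$$

*Step 1: some translate is hit.* Let $Z_k=S_{t_k}-S_{s_k}$ and $\sigma_k^2=\mathbb EZ_k^2$. Monotonicity and properties 2 and 1 give
$$\sigma_k^2\ \ge\ \eta s_ka_{s_k}^2\ \ge\ \eta\,\mathbb ES_{s_k}^2\ \ge\ \eta\delta^2k^6 .$$
The steps in $Z_k$ are at most $Mk=o(\sigma_k)$, so $Z_k/\sigma_k$ converges in law to a standard normal variable.

Put $K=\sqrt{2/(\eta p)}$. By Chebyshev's inequality, $\mathbb P(|S_{s_k}|>K\sigma_k)\le p/2$. Hence the event $\{\tau>r_k,\ |S_{s_k}|\le K\sigma_k\}$ has probability at least $p/2$. Since $Z_k$ is symmetric and independent of $X_1,\dots,X_{s_k}$, property 3 gives
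$$\sum_{|\ell|\le Mk}h_k(\ell)\ \ge\ \mathbb P(\tau>r_k,\ S_{s_k}S_{t_k}\le0)\ \ge\ \frac p2\,\mathbb P(Z_k\ge K\sigma_k)\ \ge\ b, \tag{1}$$
where $b>0$ does not depend on $k$.

*Step 2: the translates are almost equally likely.* Let $T=S_{s_k}-S_{r_k}$, and condition on all signs with indices outside $(r_k,s_k]$. This determines whether $\tau>r_k$, and it determines $S_n-T$ for every $n\ge s_k$. The event defining $h_k(\ell)$ thus takes the form $\{T\in B+2\delta\ell\}$, for a fixed set $B$ that does not depend on $\ell$. Applying Lemma 1 and averaging over the conditioning, we get
$$|h_k(\ell+1)-h_k(\ell)|\le4k^{-3}\qquad(\ell\in\mathbb Z). \tag{2}$$

*Step 3: sum over the scales.* By (1), some $\ell$ with $|\ell|\le Mk$ has $h_k(\ell)\ge b/(2Mk+1)$. By (2),
$$\mathbb P(r_k<\tau\le t_k)\ \ge\ h_k(0)\ \ge\ \frac b{2Mk+1}-\frac{4M}{k^2}.$$
The events on the left are disjoint, while the right side has infinite sum over $k$. This is a contradiction. ∎

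### Proof of (A)

Fix $z\in\mathbb Q$ and an integer $q\ge2$. Take
$$\delta=c\ln(1+1/q),\qquad J=[z,z+2\delta),\qquad (r_k,s_k,t_k)=(3^k,\ 2\cdot3^k,\ 3^{k+1}).$$

Consider the pairs $(qu,(q+1)u)$ for integers $u$ with
$$u\equiv1\pmod q,\qquad \frac{3^k}q<u\le\frac{2\cdot3^k}{q+1}.$$
These are $\delta$-pairs in $(r_k,s_k]$. They are disjoint, because first entries are $0$ modulo $q$ and second entries are $1$ modulo $q$. Since $2/(q+1)>1/q$, their number is of order $3^k$. This proves property 1.

Property 2 holds with $\eta=1/2$ and $M$ large. If $S_{s_k}S_{t_k}\le0$, then $|S_n|\le a_{t_k}=O(k)$ for some $n\in[s_k,t_k]$. The intervals $J+2\delta\ell$ tile $\mathbb R$, so property 3 also holds for $M$ large.

By Proposition 2, almost surely each of these countably many intervals $J$ is visited infinitely often. Every nonempty open interval contains one of them. ∎

### Proof of (B)

Choose $\eta>0$ with $N_k\ge(1+\eta)N_{k-1}$ for all large $k$. The number $N_k-N_{k-1}$ of steps of size $k$ then grows at least exponentially. Fix $z\in\mathbb Z$ and take
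$$\delta=1,\qquad J=\{z\},\qquad (r_k,s_k,t_k)=(N_{4k},\ N_{4k+2},\ N_{4k+3}).$$

Pairing steps of size $4k+1$ with steps of size $4k+2$ gives property 1. Property 2 holds by the choice of $\eta$ and because $a_{t_k}=4k+3$.

If $S_{s_k}S_{t_k}\le0$, then $S_{n-1}S_n\le0$ for some $n\in(s_k,t_k]$. These two positions differ by $4k+3$, so they have opposite parity and absolute value at most $4k+3$. One of them therefore equals $z+2\ell$ for an integer $\ell=O(k)$. This is property 3, and Proposition 2 applies to every $z$. ∎

## 3. Transience

We include a proof of Erdős's Littlewood–Offord inequality [5], by Lubell's chain argument [6].

**Lemma 3.** If at least $m\ge1$ of $a_1,\dots,a_n$ are at least $A>0$, then $\mathbb P(S_n\in I)\le m^{-1/2}$ for every interval $I=[x,x+2A)$.

*Proof.* Choose $m$ such steps and condition on all other signs. Let $p_r$ be the probability that $S_n\in I$, given also that exactly $r$ of the chosen signs are positive.

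Start with all $m$ signs negative and make them positive one at a time, in uniformly random order. After $r$ changes, the positive signs form a uniform $r$-subset. Each change raises the sum by at least $2A$, so the sum lies in $I$ at most once. Thus $\sum_rp_r\le1$, and the conditional probability that $S_n\in I$ is $\sum_rp_r\binom mr2^{-m}\le m^{-1/2}$. ∎

**Lemma 4.** Suppose in addition that $a_1,\dots,a_n$ take at least $d\ge1$ distinct values in $(0,A]$. Then for every $x$,
$$\mathbb P(S_n=x)\le\frac3{d\sqrt m}.$$

*Proof.* Flipping $X_i$ shows that $\mathbb P(S_n=x)\le\mathbb P(|S_n-x|=2a_i)$. For distinct values of $a_i$, the events on the right are disjoint. Hence $d\,\mathbb P(S_n=x)\le\mathbb P(|S_n-x|\le2A)\le3/\sqrt m$, by Lemma 3. ∎

### Proof of (C)

The walk is integer-valued, so it suffices to show that each $z\in\mathbb Z$ is almost surely visited finitely often. We apply Lemma 4 with $A$ equal to the $\lceil n/2\rceil$-th smallest of $a_1,\dots,a_n$, so that we may take $m\ge n/2$.

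If the steps are distinct, we may also take $d\ge n/2$. Then $\mathbb P(S_n=z)\le3(2/n)^{3/2}$, and Borel–Cantelli finishes the proof. This covers $a_n=\lfloor n^\beta\rfloor$ for $\beta\ge1$.

Now let $0<\beta<1$. The sequence $\lfloor n^\beta\rfloor$ skips no positive integer, so we may take $d=A=a_{\lceil n/2\rceil}$. This gives
$$\sup_x\mathbb P(S_n=x)=O(n^{-1/2-\beta}). \tag{3}$$

Put $n_k=\lceil k^{1/\beta}\rceil$. Then $a_n=k$ exactly when $n_k\le n<n_{k+1}$, and this block has length $L_k=O(k^{1/\beta-1})$. The random set
$$R_k=\{S_n-S_{n_k}:n_k\le n<n_{k+1}\}$$
is independent of $S_{n_k}$. It is the range of a simple random walk of $L_k-1$ steps, scaled by $k$. By Doob's inequality, its cardinality satisfies $\mathbb E|R_k|\le1+4\sqrt{L_k}$. Conditioning on $R_k$ and using (3), we get
$$
\begin{aligned}
\mathbb P\big(S_n=z\text{ for some }n\in[n_k,n_{k+1})\big)
&=\mathbb P(S_{n_k}\in z-R_k)\\
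&\le\mathbb E|R_k|\cdot\sup_x\mathbb P(S_{n_k}=x)\\
&=O\big(k^{\frac1{2\beta}-\frac12}\cdot k^{-\frac1{2\beta}-1}\big)=O(k^{-3/2}).
\end{aligned}
\tag{4}
$$
This is summable, and Borel–Cantelli finishes the proof. ∎

**Remark.** The bound (4) is uniform in $z$. For $0<\varepsilon<1/2$, summing it over $|z|\le k^{1/2-\varepsilon}$ shows that almost surely $|S_n|>a_n^{1/2-\varepsilon}$ for all large $n$. This recovers the rate of escape noted after Theorem 7 of [1].

## 4. Sources of the ideas

Several ideas come from [1]: seeking a return probability of order $1/k$ at the $k$-th scale, using blocks of odd steps, and proving transience block by block. Changing two signs to shift the walk appears, qualitatively, in the proof of Theorem 1 of [1].

Lemma 1 is an exchangeable-pair smoothing estimate of the kind used by Röllin and Ross [7]. Lemma 4 adapts to repeated steps the idea behind the Sárközy–Szemerédi theorem [8], which is to change one element and then apply a Sperner-type bound.
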